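\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\wo}{\widehat{\otimes}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Finitely presented graded Lie algebras that do not come from finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
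The lower central series of a finitely generated group $\Gamma$ gives a graded Lie algebra $\gr(\Gamma)\otimes\Q$ generated in degree one. We show that not every finitely presented graded Lie algebra generated in degree one arises in this way. Our examples are Koszul and have cohomological dimension $3$, which is the least possible. One of them has $11$ generators and $23$ quadratic relations. The obstruction is found in the pro-$p$ completions of $\Gamma$, and comes from the absence of an exponential series in characteristic $p$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the realization problem for the Lie algebra of the lower central series. For a group $\Gamma$ with lower central series $\gamma_i(\Gamma)$, the commutator makes
$$\gr(\Gamma)=\bigoplus_{i\geq 1}\gamma_i(\Gamma)/\gamma_{i+1}(\Gamma)$$
a graded Lie ring generated in degree one. We call a graded Lie algebra over $\Q$ \emph{realizable} if it is isomorphic to $\gr(\Gamma)\otimes\Q$ for a finitely generated group $\Gamma$. The problem is whether every finitely presented graded Lie algebra generated in degree one is realizable. One can always choose group relators whose initial forms are multiples of the given Lie relators, but the Lie algebra of the resulting group may satisfy additional relations. The question is whether some group avoids all of them.

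There are many positive results. Finite-dimensional Lie algebras generated in degree one are realized by nilpotent groups, through the Malcev correspondence. Hence any obstruction must involve infinitely many degrees. Free Lie algebras are realizable by the theorem of Magnus and Witt, partially commutative Lie algebras are realized by right angled Artin groups \cite{DK}, and the holonomy Lie algebras of complex hyperplane arrangements are realizable by Kohno's theorem \cite{Ko}. Labute \cite{La} and Anick \cite{An} showed that no additional relations appear if the initial forms of the relators satisfy an independence condition. Markl and Papadima \cite{MP} studied $\gr(\Gamma)\otimes\Q$ by means of deformation theory.

The closest negative result that we know concerns a finer invariant, the Malcev Lie algebra. Dimca, Papadima and Suciu \cite{DPS} proved that the resonance varieties of a $1$-formal group are unions of linear subspaces. So the completion of a quadratic Lie algebra need not be the Malcev Lie algebra of a finitely presented group. Their obstruction does not apply to $\gr(\Gamma)\otimes\Q$, since Lie algebras with non-linear resonance varieties can be realized by groups that are not $1$-formal. To our knowledge no finitely presented graded Lie algebra generated in degree one was known to be non-realizable.

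We show that the realization problem has a negative answer, and determine the cohomological dimension in which it first fails.

\medskip
{\bf Theorem A} {\it (a) There is a quadratic Lie algebra over $\Q$ with $11$ generators and $23$ relations that is not realizable. It is Koszul and has cohomological dimension $3$.

(b) Every finitely presented graded Lie algebra over $\Q$ that is generated in degree one and has cohomological dimension at most $2$ is realized by a finitely presented group.}

\medskip
Part (b) is essentially due to Labute and Anick, and we include a short proof in Proposition \ref{dim2}. Part (a) is a special case of a result about the following family. Let $\varphi$ be an $n\times n$ matrix of integral linear forms in $x_1,\ldots,x_r$, and let $\psi$ be an $m\times m$ matrix of integral linear forms in $y_1,\ldots,y_s$, where $n,m\geq1$. Let $\g(\varphi,\psi)$ be the Lie ring with generators
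$$x_1,\ldots,x_r,\quad y_1,\ldots,y_s,\quad z,\quad v_{ij}\ \ (1\leq i\leq n,\ 1\leq j\leq m)$$
of degree one and with the following relations, for all $a,b,i,j$:
\begin{equation}\label{relations}
[x_a,y_b]=[x_a,z]=[y_b,z]=0,\qquad \sum_{l=1}^n[\varphi_{il},v_{lj}]=0,\qquad \sum_{l=1}^m[\psi_{jl},v_{il}]=0.
\end{equation}
We say that $(\varphi,\psi)$ is \emph{admissible} over a field $k$ if, over the algebraic closure of $k$, both $\det\varphi$ and $\det\psi$ are non-zero and have no linear factor. This forces $n,m\geq2$ and $r,s\geq3$.

\medskip
{\bf Theorem B} {\it Let $(\varphi,\psi)$ be admissible over $\Q$ and let $K$ be a field of characteristic $0$. There is no group $\Gamma$ with finitely generated abelianization such that $\gr(\Gamma)\otimes K\simeq\g(\varphi,\psi)\otimes K$. In particular $\g(\varphi,\psi)$ is not the Lie ring of any group.}

\medskip
Although Theorem B is a statement in characteristic $0$, we deduce it from a result on pro-$p$ groups. Here $\gr k[[G]]$ is the graded algebra defined by the powers of the augmentation ideal, and $U$ denotes the universal enveloping algebra.

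\medskip
{\bf Theorem C} {\it Let $(\varphi,\psi)$ be admissible over a finite field $k$ of characteristic $p$. There is no finitely generated pro-$p$ group $G$ with torsion-free abelianization such that $\gr k[[G]]\simeq U(\g(\varphi,\psi)\otimes k)$ as graded algebras.}

\medskip
The obstruction behind Theorem C holds for all profinite groups.

\medskip
{\bf Theorem D} {\it Let $G$ be a profinite group, $k$ a finite field of characteristic $p$ and $M$ a profinite $k[[G]]$-module. Suppose that
$$H^1(G,M^{\wo j})=H^2(G,M^{\wo j})=0\quad\hbox{for } 2\leq j\leq p.$$
Then every continuous derivation $G\to M$ vanishes on the kernel of the action of $G$ on $M$.}

\medskip
To prove Theorem D we extend the derivation to a cocycle with values in a truncated tensor algebra. This is a version with coefficients of the Magnus expansion and of Dwyer's description of Massey products \cite{Dw}. The cocycle turns out to be group-like up to conjugation, which is impossible in degree $p$ unless the derivation vanishes on the kernel. Related phenomena are Kraines' formula for $p$-fold Massey powers \cite{Kr} and Carlsson's use of Steenrod operations to exclude equivariant Moore spaces \cite{Ca}.

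Theorem D is proved in Section 3. In Section 4 we find a module over $\g(\varphi,\psi)\otimes k$ that satisfies the Lie algebra analogue of its hypothesis but not of its conclusion. In Section 5 we lift this module to any pro-$p$ group with the given graded group algebra, which proves Theorem C. Theorems A and B are proved in Section 6.

\section{Preliminaries}

\subsection{Graded group algebras}
Let $\Gamma$ be a group, $k$ a field and $J$ the augmentation ideal of $k\Gamma$. The algebra $\gr k\Gamma=\bigoplus_{i\geq0}J^i/J^{i+1}$ is generated in degree one. The map $g\mapsto g-1$ induces a homomorphism of graded Lie algebras
\begin{equation}\label{natural}
\gr(\Gamma)\otimes k\to\gr k\Gamma,
\end{equation}
which is bijective in degree one.

\begin{theorem}[Quillen \cite{Q}]\label{quillen}
If $k$ has characteristic $0$, then (\ref{natural}) induces an isomorphism $U(\gr(\Gamma)\otimes k)\simeq\gr k\Gamma$.
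\end{theorem}

A graded Lie algebra over $k$ is \emph{Koszul} if the trivial module has a graded free resolution over the enveloping algebra whose $i$-th term is generated in degree $i$.

\subsection{Filtered modules}
By a \emph{filtered space} we mean a $k$-vector space $E$ with a descending chain of subspaces $W_iE$, $i\in\Z$, of finite codimension, such that $W_iE=E$ for $i\ll0$ and $E=\varprojlim E/W_iE$. A filtered map is a linear map that preserves each $W_i$. The next two lemmas are standard.

\begin{lemma}\label{filtered}
Let $E'\stackrel{f}{\to}E\stackrel{f'}{\to}E''$ be filtered maps with $f'f=0$. Suppose that $\gr E'\to\gr E\to\gr E''$ is exact. Then

(a) $\ker f'=f(E')$;

(b) $\gr(\coker f')=\coker(\gr f')$ for the quotient filtration.
\end{lemma}

\begin{proof}
If $e\in W_iE$ and $f'(e)\in W_{i+1}E''$, then $e-f(e')\in W_{i+1}E$ for some $e'\in W_iE'$. When $f'(e)=0$ this step can be repeated indefinitely, and (a) follows by completeness. Finitely many such steps show that $f'(E)\cap W_iE''=f'(W_iE)$, which gives (b).
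\end{proof}

Let $G$ be a finitely generated pro-$p$ group and $k$ a finite field of characteristic $p$. We filter $\Lambda=k[[G]]$ by the powers of its augmentation ideal $I$. A free $\Lambda$-module is filtered by assigning a degree to each basis element.

\begin{lemma}\label{lift}
Let $F$ be a resolution of $k$ by finitely generated graded free $\gr\Lambda$-modules, with $F_0=\gr\Lambda$. Then there is a resolution $\widetilde F$ of $k$ by finitely generated filtered free $\Lambda$-modules such that $\gr\widetilde F=F$.
\end{lemma}

\begin{proof}
Start with the augmentation $\widetilde F_0=\Lambda\to k$. Suppose that $\widetilde F$ is constructed up to dimension $i$, and that the kernel $Z_i$ of the last map satisfies $\gr Z_i=\ker d_i$, where $d$ is the differential of $F$. Lift the images of the basis elements of $F_{i+1}$ to $Z_i$. This defines a filtered map $\widetilde F_{i+1}\to Z_i$ that is surjective on graded modules. By completeness it maps each $W_l\widetilde F_{i+1}$ onto $W_lZ_i$. Hence its kernel $Z_{i+1}$ satisfies $\gr Z_{i+1}=\ker d_{i+1}$.
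\end{proof}

\subsection{Cohomology with profinite coefficients}
Let $G$ be a profinite group, $k$ a finite field and $M$ a profinite $k[[G]]$-module. We write $H^i(G,M)$ for the cohomology of continuous cochains. The completed bar resolution is a projective resolution of $k$ in the category of profinite $k[[G]]$-modules (see \cite[Chapter 6]{RZ}), so any other such resolution also computes $H^i(G,M)$. We write $M^{\wo j}$ for the $j$-th completed tensor power over $k$, with the diagonal action.

If $G$ acts continuously by automorphisms on a profinite ring $T$, a \emph{cocycle} with values in $T$ is a continuous map $\theta$ from $G$ to the units of $T$ such that $\theta(gh)=\theta(g)\cdot g\theta(h)$. For a unit $u$, the map $g\mapsto u^{-1}\theta(g)\cdot gu$ is again a cocycle, called the \emph{twist} of $\theta$ by $u$.

\section{Derivations and tensor powers in characteristic $p$}

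\begin{lemma}\label{exp}
Let $k$ have characteristic $p$ and let $f(X)=1+c_1X+\cdots+c_pX^p\in k[X]$. If $f(X+Y)\equiv f(X)f(Y)$ modulo $(X,Y)^{p+1}$, then $c_1=0$.
\end{lemma}

\begin{proof}
The coefficients of $X^{j-1}Y$ give $jc_j=c_{j-1}c_1$ for $2\leq j\leq p$. Hence $c_1^p=p!\,c_p=0$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $a:G\to M$ be a continuous derivation. Let
$$T=\bigoplus_{j=0}^pM^{\wo j}$$
be the completed tensor algebra of $M$ modulo the terms of degree greater than $p$. Let $T'$ be the quotient of $T\wo T$ by the terms of total degree greater than $p$. Both are graded profinite algebras on which $G$ acts. For $j\leq p$, the $G$-module $T'_j$ is a direct sum of $j+1$ copies of $M^{\wo j}$. Let $\Delta:T\to T'$ be the $G$-equivariant algebra homomorphism with $\Delta(w)=w\otimes1+1\otimes w$ for $w\in M$.

1) We construct a cocycle $\theta=1+a+\theta_2+\cdots+\theta_p$ with values in $T$, where $\theta_j$ takes values in $T_j$. Let $2\leq j\leq p$ and suppose that $\theta=1+a+\cdots+\theta_{j-1}$ satisfies the cocycle identity in degrees less than $j$. This holds for $j=2$ because $a$ is a derivation. Let $c(g,h)$ be the component of degree $j$ of $\theta(g)\cdot g\theta(h)-\theta(gh)$. Bracketing the product $\theta(g)\cdot g\theta(h)\cdot gh\theta(l)$ in the two possible ways gives
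$$c(g,h)+c(gh,l)=g\,c(h,l)+c(g,hl).$$
Thus $c$ is a continuous $2$-cocycle. As $H^2(G,M^{\wo j})=0$, there is a continuous map $\theta_j:G\to T_j$ with $c(g,h)=\theta_j(gh)-\theta_j(g)-g\theta_j(h)$. Then $\theta+\theta_j$ satisfies the cocycle identity in degrees at most $j$, which completes the induction.

2) We show that the cocycle $\Delta\theta$ is a twist of the cocycle $\theta\otimes\theta:g\mapsto\theta(g)\otimes\theta(g)$. Both take values in $T'$, and they agree in degrees $0$ and $1$. Suppose that a twist $\eta$ of $\theta\otimes\theta$ agrees with $\Delta\theta$ in degrees less than $j$, where $2\leq j\leq p$. Subtracting the two cocycle identities, we see that the component of degree $j$ of $\Delta\theta-\eta$ is a continuous derivation $G\to T'_j$. As $H^1(G,T'_j)=0$, it has the form $g\mapsto gb-b$ with $b\in T'_j$. The twist of $\eta$ by $1+b$ then agrees with $\Delta\theta$ in degrees at most $j$. By induction there is a unit $u\in T'$ such that
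\begin{equation}\label{twist}
\Delta\theta(g)=u^{-1}\,(\theta(g)\otimes\theta(g))\cdot gu\quad\hbox{for all }g\in G.
\end{equation}

3) Let $g\in G$ act trivially on $M$, so that $gu=u$. Let $\lambda:M\to k$ be a continuous linear functional. The rule $w\mapsto\lambda(w)X$ defines an algebra homomorphism $T\to k[X]/(X^{p+1})$. Let $f(X)$ be the image of $\theta(g)$. Using the variable $Y$ in the second tensor factor we also get a homomorphism $T'\to k[X,Y]/(X,Y)^{p+1}$. Its target is commutative, so (\ref{twist}) becomes $f(X+Y)\equiv f(X)f(Y)$. The coefficient of $X$ in $f$ is $\lambda(a(g))$, and it vanishes by Lemma \ref{exp}. Continuous functionals separate the points of $M$, so $a(g)=0$.
\end{proof}

\section{Cohomology of the Lie algebras $\g(\varphi,\psi)$}

Throughout this section $k$ is a field over which $(\varphi,\psi)$ is admissible. Put $\g_k=\g(\varphi,\psi)\otimes k$ and $A=U(\g_k)$.

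Let $\h$ be the direct sum of the free Lie algebras on $\{x_a\}$, on $\{y_b\}$ and on $\{z\}$. Its enveloping algebra and the largest commutative quotient of that algebra are
$$B=B_x\otimes B_y\otimes k[z]\quad\hbox{and}\quad S=S_x\otimes S_y\otimes k[z],$$
where $B_x=k\langle x_1,\ldots,x_r\rangle$, $S_x=k[x_1,\ldots,x_r]$, and similarly for $y$. Sending every $v_{ij}$ to $0$ gives an epimorphism $A\to S$.

Let $V_x$ be the left $B_x$-module with generators $e_1,\ldots,e_n$ and relations $\sum_l\varphi_{il}e_l=0$. Define $V_y$ in the same way from $\psi$. Put $N_x=S_x\otimes_{B_x}V_x$, $N_y=S_y\otimes_{B_y}V_y$ and
$$V=V_x\otimes V_y\otimes k[z],\qquad N=S\otimes_BV=N_x\otimes N_y\otimes k[z].$$
We denote the $nm$ natural generators of $V$ by $v_{ij}$ and their images in $N$ by $\bar v_{ij}$, and place them in degree one. Through $A\to S$ we regard $N$ as a $\g_k$-module. Lie algebras act on tensor powers by the Leibniz rule.

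The elements $x_ae_l$ freely generate a submodule of $B_x^n$. The relators of $V_x$ are $k$-linear combinations of these elements, and are linearly independent because $\det\varphi\neq0$. Hence $0\to B_x^n\to B_x^n\to V_x\to0$ is exact, and the same holds for $V_y$. Let $Q$ be the tensor product of these two resolutions and $k[z]$. It is a free resolution of $V$ over $B$ of length $2$, and $Q_i$ is generated in degree $i+1$. Let $P$ be the tensor product of the three resolutions $B_x^r\to B_x$, $B_y^s\to B_y$ and $k[z]\to k[z]$ of $k$. It is a free resolution of $k$ over $B$ of length $3$, and $P_i$ is generated in degree $i$.

Put $\bar P=S\otimes_BP$ and $\bar Q=S\otimes_BQ$. The determinants of $\varphi$ and $\psi$ are non-zero, so $\bar Q$ is a free resolution of $N$ over $S$. Let $R$ be the shifted complex with $R_i=\bar Q_{i-1}$ and $d_R=-d_{\bar Q}$.

\begin{lemma}\label{resolution}
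There is a graded free resolution $F$ of $k$ over $A$, of length $3$, with the following properties.

(a) $F_i$ is generated in degree $i$, $F_0=A$, and the basis of $F_1$ is mapped to the generators $x_a,y_b,z,v_{ij}$.

(b) $S\otimes_AF=\bar P\oplus R$ as complexes, and the basis of $R_1$ corresponds to the generators $v_{ij}$.

In particular $\g_k$ is Koszul of cohomological dimension $3$, and the Hilbert series of $A$ is
$$\big((1-rt)(1-st)(1-t)-nm\,t(1-t)^2\big)^{-1},$$
which does not depend on $k$.
\end{lemma}

\begin{proof}
Let $L(V)$ be the free Lie algebra on the vector space $V$. The relations (\ref{relations}) hold in $L(V)\rtimes\h$. Conversely, they give a homomorphism $\h\to\g_k$ and a map of $\h$-modules $V\to\g_k$, hence a homomorphism $L(V)\rtimes\h\to\g_k$. Thus $\g_k\simeq L(V)\rtimes\h$. By the Poincar\'e--Birkhoff--Witt theorem $A=T(V)\otimes B$ as a right $B$-module, where $T(V)$ is the tensor algebra. So the exact sequence $0\to T(V)\otimes V\to T(V)\to k\to0$ can be written as an exact sequence of $A$-modules
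$$0\to A\otimes_BV\stackrel{\mu}{\to}A\otimes_Bk\to k\to0,\qquad \mu(b\otimes v)=bv\otimes1.$$

The algebra $A$ has a second grading, which counts the letters $v_{ij}$. Give the basis elements of $Q$ second degree $1$ and those of $P$ second degree $0$. Then $\mu$ preserves both gradings, and it lifts to a map of free resolutions $A\otimes_BQ\to A\otimes_BP$ that preserves both. The matrix entries of this lift are therefore linear combinations of the $v_{ij}$, and they vanish in $S$. Its mapping cone $F$ satisfies (a) and (b). By (a) the resolution is minimal. The Hilbert series of $A$ is the inverse of $\sum_i(-t)^i\,{\rm rank}(F_i)$.
\end{proof}

The condition on linear factors enters through the next lemma.

\begin{lemma}\label{determinant}
(a) For $j\geq2$ the element $\det\varphi\in S_x$ acts injectively on $N_x^{\otimes j}$.

(b) For $j\geq1$ no non-zero element of $N_x^{\otimes j}$ is annihilated by all of $x_1,\ldots,x_r$.

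The same statements hold for $\psi$ and $N_y$.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. Put $f=\det\varphi$ and let $Y\subset k^r$ be its zero set, which is the support of $N_x$. Over the polynomial ring $S_x^{\otimes j}$ the module $N_x^{\otimes j}$ has a free resolution of length $j$. By the Auslander--Buchsbaum formula its associated primes have height at most $j$. Its support $Y^j$ has pure codimension $j$. Hence the associated primes correspond exactly to the products $Y_1\times\cdots\times Y_j$ of irreducible components of $Y$.

The element $f$ acts on $N_x^{\otimes j}$ as multiplication by the polynomial function $f(\xi_1+\cdots+\xi_j)$ on $(k^r)^j$. Suppose that $j\geq2$ and that this action is not injective. Then the function vanishes on some product $Y_1\times\cdots\times Y_j$. Each $Y_i$ is a cone and contains $0$, so $Y_1+Y_2\subseteq Y$. The closure of $Y_1+Y_2$ is an irreducible subset of $Y$ containing the components $Y_1$ and $Y_2$, so it equals both of them. Thus $Y_1$ is closed under addition and under multiplication by scalars. It is therefore a hyperplane, and $f$ has a linear factor. This contradiction proves (a).

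For $j\geq2$, part (b) follows from (a), since $f$ has no constant term. For $j=1$ it holds because the ideal $(x_1,\ldots,x_r)$ has height $r>1$ and so is not an associated prime.
\end{proof}

\begin{proposition}\label{vanishing}
(a) $\Ext^i_B(k,N^{\otimes j})=0$ for $i\leq2$ and $j\geq1$.

(b) $\Ext^i_A(k,N^{\otimes j})=0$ for $i\leq2$ and $j\geq2$.
\end{proposition}

\begin{proof}
We have $N^{\otimes j}=N_x^{\otimes j}\otimes N_y^{\otimes j}\otimes k[z_1,\ldots,z_j]$, where $z$ acts as $z_1+\cdots+z_j$. Accordingly $\Hom_B(P,N^{\otimes j})$ is a tensor product of three complexes concentrated in dimensions $0$ and $1$. By Lemma \ref{determinant}(b) and the injectivity of $z$, each has zero cohomology in dimension $0$. The K\"unneth formula gives (a).

Similarly $\Hom_B(Q,N^{\otimes j})$ is the tensor product of $k[z_1,\ldots,z_j]$ and the complexes
$$(N_x^{\otimes j})^n\stackrel{\varphi}{\to}(N_x^{\otimes j})^n,\qquad (N_y^{\otimes j})^m\stackrel{\psi}{\to}(N_y^{\otimes j})^m.$$
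Let $j\geq2$. Composing with the adjugate matrices and using Lemma \ref{determinant}(a), we see that both maps are injective. Hence $\Ext^i_B(V,N^{\otimes j})=0$ for $i\leq1$. As $A$ acts on $N^{\otimes j}$ through $S$, Lemma \ref{resolution}(b) gives
$$\Ext^i_A(k,N^{\otimes j})\simeq\Ext^i_B(k,N^{\otimes j})\oplus\Ext^{i-1}_B(V,N^{\otimes j}),$$
and (b) follows.
\end{proof}

\section{Non-realization by pro-$p$ groups}

We keep the notation of Section 4 and assume that $k$ is finite of characteristic $p$. Suppose that $G$ is a finitely generated pro-$p$ group with torsion-free abelianization, and that $\Lambda=k[[G]]$ satisfies $\gr\Lambda\simeq A$. We identify these two graded algebras.

Let $\widehat S=k[[x_1,\ldots,x_r,y_1,\ldots,y_s,z]]$ and let $\m$ be its maximal ideal. Choose $g_1,\ldots,g_d\in G$ that map to a basis of $G^{ab}\simeq\Z_p^d$. The algebra $k[[G^{ab}]]$ is the power series ring in the elements $g_i-1$, and the classes of these elements form a basis of $I/I^2=A_1$. Send each $g_i-1$ to the image of its class under $A\to S$. This defines a continuous epimorphism
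$$\Lambda\to k[[G^{ab}]]\to\widehat S$$
that induces $A\to S$ on graded algebras. Through it we regard $\widehat S$-modules as $\Lambda$-modules.

Let $\pi:A_1\to N_1$ be the linear map that sends $v_{ij}$ to $\bar v_{ij}$ and $x_a,y_b,z$ to $0$. We do not know that $G$ has a decomposition matching $\g_k=L(V)\rtimes\h$. It will be enough to lift the pair $(N,\pi)$.

\begin{proposition}\label{module}
There are a finitely generated $\widehat S$-module $M$ and a continuous derivation $a:G\to M$ with the following properties.

(a) For the filtration $W_iM=\m^{i-1}M$, $i\geq1$, we have $\gr M=N$.

(b) If $g\in G$ and $\xi\in A_1$ is the class of $g-1$, then the class of $a(g)$ in $N_1$ is $\pi(\xi)$.
\end{proposition}

\begin{proof}
Lift the resolution $F$ of Lemma \ref{resolution} to a resolution $\widetilde F$ over $\Lambda$ by Lemma \ref{lift}, and put $C=\widehat S\otimes_\Lambda\widetilde F$. Then $C_i=\widehat P_i\oplus\widehat R_i$, where $\widehat P_i$ and $\widehat R_i$ are the completions of $\bar P_i$ and $R_i$. Write the differential of $C$ as
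$$\partial=\begin{pmatrix}\alpha&\gamma\\ \beta&\delta\end{pmatrix},\qquad \beta:\widehat P_i\to\widehat R_{i-1}.$$
By Lemma \ref{resolution},
\begin{equation}\label{congruences}
\alpha\equiv d_{\bar P},\qquad\delta\equiv d_R,\qquad\beta\equiv0,\qquad\gamma\equiv0\pmod{\m^2}.
\end{equation}

1) We remove $\beta$ by a change of basis. Suppose that the entries of $\beta$ lie in $\m^e$, where $e\geq2$, and let $\beta_e$ be its homogeneous part of degree $e$. From $\partial^2=0$ we get $\beta\alpha+\delta\beta=0$, and the part of degree $e+1$ of this equation is
$$\beta_e\,d_{\bar P}+d_R\,\beta_e=0.$$
Thus $\beta_e$ is a cycle of homological degree $-1$ in the complex $\Hom_S(\bar P,R)$. Now $\bar P$ is a finite complex of free modules, and $R$ is a resolution of $N$ placed in dimension $1$. So the homology group in question is
$$H^2(\Hom_S(\bar P,N))=\Ext^2_B(k,N),$$
which vanishes by Proposition \ref{vanishing}(a). Hence $\beta_e=d_Rh-h\,d_{\bar P}$ for some maps $h:\bar P_i\to R_i$. Taking homogeneous parts, we may assume that the entries of $h$ are forms of degree $e-1$. We have
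$$\begin{pmatrix}1&0\\ h&1\end{pmatrix}\partial\begin{pmatrix}1&0\\ -h&1\end{pmatrix}=\begin{pmatrix}\alpha-\gamma h&\gamma\\ \beta+h\alpha-\delta h-h\gamma h&\ \delta+h\gamma\end{pmatrix}.$$
This differential again satisfies (\ref{congruences}), and its lower left block has entries in $\m^{e+1}$.

Perform this step for $e=2,3,\ldots$. The product of the changes of basis converges to one that is the identity modulo $\m$ and after which $\beta=0$. We obtain a complex $(\widehat R,\delta)$ with $\delta\equiv d_R$ modulo $\m^2$, and a chain map $\rho:C\to\widehat R$ that is congruent to the original projection modulo $\m$.

2) Let $M$ be the cokernel of $\delta:\widehat R_2\to\widehat R_1$. The sequence $R_3\to R_2\to R_1$ is exact, so Lemma \ref{filtered}(b) gives $\gr M=N$. The composite
$$\widetilde F_1\to C_1\stackrel{\rho}{\to}\widehat R_1\to M$$
vanishes on the image of $\widetilde F_2$. It therefore induces a continuous homomorphism of $\Lambda$-modules $\sigma:I\to M$. By Lemma \ref{resolution} and the description of $\rho$ modulo $\m$, the induced map $I/I^2\to M/\m M$ is $\pi$. The derivation $a(g)=\sigma(g-1)$ satisfies (b).
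\end{proof}

\begin{lemma}\label{groupvanishing}
For $j\geq2$ we have $H^1(G,M^{\wo j})=H^2(G,M^{\wo j})=0$.
\end{lemma}

\begin{proof}
Give $E=M^{\wo j}$ the tensor product filtration, so that $\gr E=N^{\otimes j}$ as a graded vector space. Let $g\in G$ and let $\xi\in A_1$ be the class of $g-1$. Expanding $g\otimes\cdots\otimes g$ with $g=1+(g-1)$, we see that $g-1$ maps $W_iE$ into $W_{i+1}E$ and induces on $\gr E$ the operator
$$\sum 1\otimes\cdots\otimes\xi\otimes\cdots\otimes1.$$
Such elements $\xi$ span $A_1$, which generates $A$. So $E$ is a filtered $\Lambda$-module and $\gr E$ is the $A$-module $N^{\otimes j}$ of Section 4.

The complex $\Hom_\Lambda(\widetilde F,E)$ computes $H^*(G,E)$. Its $i$-th term is a finite direct sum of copies of $E$. After shifting the filtration of this term by $i$, it becomes a complex of filtered spaces with graded complex $\Hom_A(F,N^{\otimes j})$. The result follows from Proposition \ref{vanishing}(b) and Lemma \ref{filtered}(a).
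\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that $G$ exists, and take $M$ and $a$ from Proposition \ref{module}. The commutator subgroup of $G$ acts trivially on $M$. By Lemma \ref{groupvanishing} and Theorem D, the derivation $a$ vanishes on this subgroup. Hence $a(gh)=a(hg)$, that is,
$$(g-1)a(h)=(h-1)a(g)\quad\hbox{for all }g,h\in G.$$
Read this equation in $W_2M/W_3M=N_2$. By bilinearity it gives $\xi\cdot\pi(\eta)=\eta\cdot\pi(\xi)$ for all $\xi,\eta\in A_1$. For $\xi=z$ and $\eta=v_{11}$ we get $z\bar v_{11}=0$. This is a contradiction, since $\bar v_{11}\neq0$ and $N$ is free over $k[z]$.
\end{proof}

\section{The realization problem for discrete groups}

\begin{lemma}\label{reduction}
If $(\varphi,\psi)$ is admissible over $\Q$, then it is admissible over $\F_p$ for all but finitely many primes $p$.
\end{lemma}

\begin{proof}
Consider the projective space over $\Z$ of forms of degree $n$ in $r$ variables. The locus of forms with a linear factor is the image of a product of two projective spaces under the multiplication morphism, so it is closed. After inverting a non-zero coefficient $c$ of $\det\varphi$, this determinant defines a section over ${\rm Spec}\,\Z[1/c]$. The preimage of the locus is closed and misses the generic point, so it is finite. The same applies to $\psi$.
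\end{proof}

\begin{proof}[Proof of Theorem B]
Write $\g=\g(\varphi,\psi)$. Suppose that $\Gamma^{ab}$ is finitely generated and that $\g\otimes K\simeq\gr(\Gamma)\otimes K$. Let $J$ be the augmentation ideal of $\Z\Gamma$. The abelian groups $\gr_i(\Gamma)$ and $J^i/J^{i+1}$ are quotients of tensor powers of $\Gamma^{ab}$, so they are finitely generated.

1) We specialize to a finite field. Choose a positive integer $D$ that is divisible by the orders of the torsion subgroups of $\gr_1(\Gamma)$ and $\gr_2(\Gamma)$, and by the exceptional primes of Lemma \ref{reduction}. Fix a basis of $\gr_1(\Gamma)\otimes\Z[1/D]$. The generators of $\g$ correspond to another basis of $\gr_1(\Gamma)\otimes K$. Let $\mathcal O$ be the subring of $K$ generated by $1/D$, the entries of the transition matrix and the inverse of its determinant. The second basis is then a basis of $\gr_1(\Gamma)\otimes\mathcal O$. It satisfies the relations (\ref{relations}) in $\gr(\Gamma)\otimes\mathcal O$, because the free $\mathcal O$-module $\gr_2(\Gamma)\otimes\mathcal O$ embeds in $\gr_2(\Gamma)\otimes K$.

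Let $k$ be the quotient of $\mathcal O$ by a maximal ideal. As $\mathcal O$ is a finitely generated ring, $k$ is a finite field. Its characteristic $p$ does not divide $D$, so $(\varphi,\psi)$ is admissible over $k$. We obtain an epimorphism $\g\otimes k\to\gr(\Gamma)\otimes k$, and by (\ref{natural}) an epimorphism of graded algebras
\begin{equation}\label{epi}
U(\g\otimes k)\to\gr k\Gamma.
\end{equation}

2) We show that (\ref{epi}) is an isomorphism. For every $c$ the abelian group $\Z\Gamma/J^c$ is finitely generated. Hence
\begin{align*}
\sum_{i<c}\dim_k\gr_ik\Gamma&=\dim_k\,(\Z\Gamma/J^c)\otimes k\ \geq\ \dim_K\,(\Z\Gamma/J^c)\otimes K\\
&=\sum_{i<c}\dim_KU(\g\otimes K)_i\ =\ \sum_{i<c}\dim_kU(\g\otimes k)_i,
\end{align*}
where the last two equalities come from Theorem \ref{quillen} and Lemma \ref{resolution}. So (\ref{epi}) is injective.

3) Let $G$ be the pro-$p$ completion of $\Gamma$. Its abelianization is $\Gamma^{ab}\otimes\Z_p$, which is finitely generated and torsion-free. In particular $G$ is finitely generated. The image of $\Gamma$ in the finite algebra $(\Z\Gamma/J^c)\otimes k$ is a finite $p$-group, so this algebra equals $k[[G]]/I^c$. Thus
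$$\gr k[[G]]=\gr k\Gamma\simeq U(\g\otimes k),$$
which contradicts Theorem C.

For the last assertion, note that a group with Lie ring $\g$ has finitely generated abelianization.
\end{proof}

{\bf Example.} Take
$$\varphi=\begin{pmatrix}x_1&x_2\\ x_2&x_3\end{pmatrix},\qquad\psi=\begin{pmatrix}y_1&y_2\\ y_2&y_3\end{pmatrix}.$$
The form $x_1x_3-x_2^2$ is irreducible over every field, so this pair is admissible over every field. The Lie ring $\g(\varphi,\psi)$ has $3+3+1+4=11$ generators and $15+8=23$ quadratic relations. Theorem B and Lemma \ref{resolution} now prove Theorem A(a). Theorem C applies to this example for every prime $p$.

\begin{remark}
The condition on linear factors cannot be dropped. For $\varphi=(x_1)$ and $\psi=(y_1)$ each relation in (\ref{relations}) says that two generators commute, and $\g(\varphi,\psi)$ is the Lie ring of a right angled Artin group \cite{DK}.
\end{remark}

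The holonomy Lie algebra of a finitely generated group $\Gamma$ is defined by the generators and the quadratic relations of $\gr(\Gamma)\otimes\Q$. The group is \emph{graded-formal} if the natural epimorphism from this Lie algebra to $\gr(\Gamma)\otimes\Q$ is injective \cite{SW}.

\begin{corollary}
Let $(\varphi,\psi)$ be admissible over $\Q$. No finitely generated group with holonomy Lie algebra $\g(\varphi,\psi)\otimes\Q$ is graded-formal. However, for every $c\geq2$ there is a finitely presented group with this holonomy Lie algebra for which the natural epimorphism is injective in degrees at most $c$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem B. For the second, take a finitely generated torsion-free nilpotent group whose Malcev Lie algebra is the quotient of $\g(\varphi,\psi)\otimes\Q$ by the terms of degree greater than $c$.
\end{proof}

It remains to prove Theorem A(b). We use Vinberg's form \cite{Vi} of the Golod--Shafarevich inequality.

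\begin{proposition}[cf.\ \cite{La,An}]\label{dim2}
Let $\lie$ be a finitely presented graded Lie algebra over $\Q$, generated in degree one and of cohomological dimension at most $2$. Then $\lie\simeq\gr(\Gamma)\otimes\Q$ for a finitely presented group $\Gamma$.
\end{proposition}

\begin{proof}
Take a minimal homogeneous presentation of $\lie$, with $d$ generators and with relators $\rho_i$ of degrees $n_i$. We may assume that the $\rho_i$ have integral coefficients. The minimal resolution of $\Q$ has length at most $2$, so the Hilbert series of $U(\lie)$ is $h(t)=(1-dt+\sum_it^{n_i})^{-1}$. In the free group $\Phi$ of rank $d$ choose elements $w_i\in\gamma_{n_i}(\Phi)$ with initial forms $\rho_i$. Let $\Gamma$ be the quotient of $\Phi$ by their normal closure. We have epimorphisms $\lie\to\gr(\Gamma)\otimes\Q$ and $U(\lie)\to\gr\Q\Gamma$.

Let $J$ be the augmentation ideal of $\Q\Gamma$, with $J^l=\Q\Gamma$ for $l\leq0$, and put $b_l=\dim\Q\Gamma/J^{l+1}$. The Fox derivatives of $w_i$ lie in $J^{n_i-1}$. So the presentation of $J$ by the Fox matrix gives exact sequences
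$$\bigoplus_i\Q\Gamma/J^{l-n_i+1}\to(\Q\Gamma/J^l)^d\to J/J^{l+1}\to0\qquad(l\geq0).$$
Hence $b_l-db_{l-1}+\sum_ib_{l-n_i}\geq1$ for $l\geq0$. In other words $h(t)^{-1}\sum_lb_lt^l\geq(1-t)^{-1}$ coefficientwise. The coefficients of $h(t)$ are non-negative, so
$$\sum_lb_lt^l\geq h(t)(1-t)^{-1}.$$
Therefore $U(\lie)\to\gr\Q\Gamma$ is injective. Its restriction to $\lie$ factors through $\gr(\Gamma)\otimes\Q$, so $\lie\to\gr(\Gamma)\otimes\Q$ is an isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} D. J. Anick, \emph{Inert sets and the Lie algebra associated to a group}, J. Algebra 111 (1987), 154--165.

\bibitem{Ca} G. Carlsson, \emph{A counterexample to a conjecture of Steenrod}, Invent. Math. 64 (1981), 171--174.

\bibitem{DPS} A. Dimca, S. Papadima, A. I. Suciu, \emph{Topology and geometry of cohomology jump loci}, Duke Math. J. 148 (2009), 405--457.

\bibitem{DK} G. Duchamp, D. Krob, \emph{The lower central series of the free partially commutative group}, Semigroup Forum 45 (1992), 385--394.

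\bibitem{Dw} W. G. Dwyer, \emph{Homology, Massey products and maps between groups}, J. Pure Appl. Algebra 6 (1975), 177--190.

\bibitem{Ko} T. Kohno, \emph{On the holonomy Lie algebra and the nilpotent completion of the fundamental group of the complement of hypersurfaces}, Nagoya Math. J. 92 (1983), 21--37.

\bibitem{Kr} D. Kraines, \emph{Massey higher products}, Trans. Amer. Math. Soc. 124 (1966), 431--449.

\bibitem{La} J. P. Labute, \emph{The determination of the Lie algebra associated to the lower central series of a group}, Trans. Amer. Math. Soc. 288 (1985), 51--57.

\bibitem{MP} M. Markl, S. Papadima, \emph{Homotopy Lie algebras and fundamental groups via deformation theory}, Ann. Inst. Fourier 42 (1992), 905--935.

\bibitem{Q} D. Quillen, \emph{On the associated graded ring of a group ring}, J. Algebra 10 (1968), 411--418.

\bibitem{RZ} L. Ribes, P. Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, Berlin, 2010.

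\bibitem{SW} A. I. Suciu, H. Wang, \emph{Formality properties of finitely generated groups and Lie algebras}, Forum Math. 31 (2019), 867--905.

\bibitem{Vi} E. B. Vinberg, \emph{On the theorem concerning the infinite-dimensionality of an associative algebra}, Izv. Akad. Nauk SSSR Ser. Mat. 29 (1965), 209--214.

\end{thebibliography}

\end{document}
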